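\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large Self-Normalized Moderate Deviations and the LIL\\[3pt]
for Degenerate $U$-Statistics without Moment Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W_n=\sum_{i\ne j}h(X_i,X_j)/\{\sum_{i\ne j}h^2(X_i,X_j)\}^{1/2}$, where the $X_i$ are i.i.d. We find the moderate deviations and the law of the iterated logarithm of $W_n$ without assuming moments, a domain of attraction, positive definiteness or an expansion of $h$. We use a uniform form of degeneracy and a combinatorial condition on the large values of $h$. The exponent of $P(W_n\ge x_n^2)$ is given by a relative entropy problem throughout the range $x_n\to\infty$, $x_n=o(\sqrt n)$, and $\limsup W_n^+/\log\log n$ is given by a series test. It follows that convergence in law, $W_n\Rightarrow W$, already implies $x_n^{-2}\log P(W_n\ge x_n^2)\to-\beta$ and $\limsup W_n^+/\log\log n=1/\beta$ a.s., where $\beta$ is the exponential decay rate of the tail of $W$. This covers finite rank kernels of any signature in stable domains of attraction. Under uniform degeneracy alone, stochastic boundedness of $W_n$ implies uniformly exponential tails and the upper halves of both limit theorems.
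\end{abstract}

\noindent Keywords: degenerate $U$-statistics, self-normalization, moderate deviation, law of the iterated logarithm, relative entropy, stable law

\noindent \textit{MSC 2020 subject classification}: 60F10, 60F15, 62E20

\section{Introduction and main results}

A sum divided by the square root of its sum of squares obeys limit theorems under far weaker assumptions than the sum itself; see \cite{dLS,SW}. For real i.i.d.\ random variables $X,X_1,X_2,\dots$ put $S_n=\sum_{i\le n}X_i$ and $V_n^2=\sum_{i\le n}X_i^2$, and let $x_n\to\infty$ with $x_n=o(\sqrt n)$. On the logarithmic scale the following is known.
\begin{enumerate}
\item If $X$ is suitably centered and attracted to a normal or a stable law, then $x_n^{-2}\log P(S_n/V_n\ge x_n)$ tends to an explicit constant (Shao \cite{Shao97}). This constant also determines the lim sup in the law of the iterated logarithm (LIL) of Griffin and Kuelbs \cite{GK}.
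\item If $S_n/V_n$ is stochastically bounded, then it is uniformly sub-Gaussian (Gin\'e, G\"otze and Mason \cite{GGM}) and satisfies a bounded LIL (Gin\'e and Mason \cite{GM}).
\item In the centered Feller class, the exponent of $P(S_n/V_n\ge x_n)$ is given by a variational formula (Jing, Shao and Zhou \cite{JSZ}).
\end{enumerate}
Under moment conditions there are Cram\'er type refinements for Studentized nondegenerate $U$-statistics \cite{LSW,SZ}, and recently for high-dimensional $U$-statistics \cite{WYZG} and Hotelling's statistic \cite{JLWZ,LSSX}.

For degenerate $U$-statistics with deterministic norming, the LIL was proved under finite variance in \cite{Dehling,AG} and characterized in \cite{GKLZ,AL}. Moderate deviations were obtained in \cite{ES} under exponential type tail conditions. The work closest to ours is that of Ge, Sang and Shao \cite{GSS}. They consider kernels $h(x,y)=\sum_l\lambda_lg_l(x)g_l(y)$ with $\lambda_l\ge0$, where the $g_l(X)$ are centered, attracted to normal laws and asymptotically uncorrelated, and
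\begin{equation}\label{gss}
\lim_{m\to\infty}\ \sup_x\frac{\sum_{l>m}\lambda_lg_l^2(x)}{\sum_l\lambda_lg_l^2(x)}=0 .
\end{equation}
Dividing by $\max_l\lambda_l\sum_ig_l^2(X_i)$, they obtain the exponent $x_n^2/2$ and, under a somewhat stronger condition, the LIL constant $2$. This extends the normal case of item 1, with a norming that requires the expansion of $h$. The stable case appears in \cite{GSS} only for $h(x,y)=xy$, where it reduces to a statement about sums.

In this paper we prove versions of all three items for degenerate $U$-statistics of order $2$. From now on $X,X_1,X_2,\dots$ are i.i.d.\ with law $\mu$ on a standard Borel space, and $h$ is a real symmetric measurable kernel that is not $\mu\otimes\mu$-a.e.\ zero. We use the usual Studentization, which is computed from the kernel values alone:
\[
U_n=\sum_{1\le i\ne j\le n}h(X_i,X_j),\qquad D_n^2=\sum_{1\le i\ne j\le n}h^2(X_i,X_j),\qquad W_n=\frac{U_n}{D_n}.
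\]
We set $W_n=0$ if $D_n=0$. Note that $|W_n|\le n$.

Without moments, the requirement $Eh(x,X)=0$ has to be restated. We use the following condition.

\medskip\noindent\textbf{(A1)} There is a constant $K$ such that, for $\mu$-a.e.\ $x$ and all $t>0$,
\[
t\,\big|E\,h(x,X)I(|h(x,X)|\le t)\big|\le K\big(1+E\min\{h^2(x,X),t^2\}\big).
\]
This is a uniform version, for the sections $h(x,X)$, of Griffin's criterion \cite{Griffin} for stochastic boundedness of $S_n/V_n$. It holds if every section is symmetrically distributed, whatever its tails. It also holds if $Eh(x,X)=0$ and $\sup_xEh^2(x,X)<\infty$.

The second condition says that large values of $h$ cannot be isolated from one another. It does not involve $\mu$.

\medskip\noindent\textbf{(A2)} There are $q\ge2$ and $K$ such that, for any points $x_1,y_1,\dots,x_q,y_q$,
\[
\min_i|h(x_i,y_i)|\le K\Big(1+\max\big\{|h(u,v)|:\ u\in\{x_i,y_i\},\ v\in\{x_j,y_j\},\ i\ne j\big\}\Big).
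\]
It holds for all bounded kernels, all kernels of finite rank, and all kernels of \cite{GSS}; see Section \ref{sec:ex}.

For a probability measure $\nu$ write $\nu(f)=\int f\,d\nu$ and $\nu^2=\nu\otimes\nu$. Let $H(\cdot\mid\cdot)$ denote relative entropy and put $H(\nu)=H(\nu\mid\mu)$. For $a>0$ define
\begin{equation}\label{J}
J(a)=\inf\Big\{H(\nu):\ 0<\nu^2(h^2)<\infty,\ \ \nu^2(h)\ge a\sqrt{\nu^2(h^2)}\Big\},
\end{equation}
with $\inf\emptyset=\infty$. The function $J$ is nondecreasing. For $h(x,y)=xy$ it is the two-sided version of the exponent in \cite{JSZ}, written as an entropy.

Our first result is the moderate deviation theorem. The level $k$ plays the role of $x_n^2$.

\begin{theorem}\label{md}
Assume {\rm(A1)} and {\rm(A2)}. For all $0<\ep<1$ and $M>0$ there is a constant $C$ such that, whenever $C\le k\le n/C$,
\begin{align}
P(W_n\ge k)&\le C\exp\big\{-(1-\ep)\,nJ\big((1-\ep)k/n\big)\big\}+Ce^{-Mk},\label{up}\\
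P\big(W_n\ge(1-\ep)k\big)&\ge C^{-1}\exp\big\{-(1+\ep)\,nJ(k/n)\big\}-e^{-Mk}.\label{low}
\end{align}
\end{theorem}

Since $\ep$ and $M$ are arbitrary, these are matching bounds at speed $k$. No regularity of $\mu$ is assumed, and $J(a)/a$ need not converge as $a\downarrow0$. The same function gives the exact constant in the LIL.

\begin{theorem}\label{lil}
Assume {\rm(A1)} and {\rm(A2)}. Then, with $\sup\emptyset=0$,
\[
\limsup_{n\to\infty}\frac{W_n^+}{\log\log n}=\Lambda:=\sup\Big\{c>0:\ \sum_{n\ge16}\frac1n\exp\Big(-nJ\Big(\frac{c\log\log n}{n}\Big)\Big)=\infty\Big\}\quad a.s.
\]
\end{theorem}

In Theorem \ref{md} one may keep $k$ fixed and let $n\to\infty$. This links $J$ to the limit law of $W_n$, and shows that weak convergence alone forces both limit theorems.

\begin{theorem}\label{weak}
Assume {\rm(A1)} and {\rm(A2)}, and suppose that $W_n$ converges in law to a real random variable $W$. Then the limits
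\[
\beta=-\lim_{t\to\infty}\frac{\log P(W\ge t)}{t}=\lim_{a\downarrow0}\frac{J(a)}{a}
\]
exist, are equal, and lie in $(0,\infty]$. For every sequence $x_n\to\infty$ with $x_n=o(\sqrt n)$,
\begin{equation}\label{both}
\lim_{n\to\infty}x_n^{-2}\log P(W_n\ge x_n^2)=-\beta,\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{W_n^+}{\log\log n}=\frac1\beta\quad a.s.
\end{equation}
\end{theorem}

The upper bounds in \eqref{both} need neither (A2) nor convergence.

\begin{theorem}\label{tight}
Assume only {\rm(A1)}, and suppose that $\sup_nP(W_n\ge t)\to0$ as $t\to\infty$. Then there are $c,C>0$ such that $\sup_nP(W_n\ge t)\le Ce^{-ct}$ for all $t>0$. The limit
\[
\beta=-\lim_{t\to\infty}t^{-1}\log\limsup_{n\to\infty}P(W_n\ge t)\in(0,\infty]
\]
exists, and for every sequence $x_n\to\infty$ with $x_n=o(\sqrt n)$,
\[
\limsup_{n\to\infty}x_n^{-2}\log P(W_n\ge x_n^2)\le-\beta,\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{W_n^+}{\log\log n}\le\frac1\beta\quad a.s.
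\]
\end{theorem}

As an application we obtain the stable case for kernels of finite rank.

\begin{corollary}\label{stable}
Let $h(x,y)=\langle\xi(x),\mathsf A\xi(y)\rangle$, where $\xi$ is $\mathbb R^d$-valued and $\mathsf A\ne0$ is a symmetric matrix. Suppose that $b_n^{-1}\sum_{i\le n}\xi(X_i)$ converges in law to a stable vector $Y$ of index $0<\alpha\le2$ that is not supported by an affine hyperplane. Then Theorem \ref{weak} applies. If $\alpha<2$, then
\[
W=\frac{\langle Y,\mathsf AY\rangle-\sum_i\langle\Delta_i,\mathsf A\Delta_i\rangle}{\big(\sum_{i\ne j}\langle\Delta_i,\mathsf A\Delta_j\rangle^2\big)^{1/2}},
\]
where the $\Delta_i$ are the jumps on $[0,1]$ of the L\'evy process with value $Y$ at time $1$. If $\alpha=2$, then $\beta=(\sum_l\gamma_l^2)^{1/2}/(2\max_l\gamma_l^+)$, where the $\gamma_l$ are the eigenvalues of $\mathsf A\operatorname{Cov}(Y)$.
\end{corollary}

\begin{remark}\label{energy}
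An example of infinite rank is $h(x,y)=|x+y|-|x-y|$ on $\mathbb R^d$, the kernel of the symmetry test of Sz\'ekely and M\'ori \cite{SM}. For this kernel Theorems \ref{md}, \ref{lil} and \ref{tight} apply to every symmetric law $\mu\ne\delta_0$.
\end{remark}

\begin{remark}\label{needed}
Neither condition can simply be dropped. Section \ref{sec:ex} gives a square integrable kernel with $Eh(x,X)=0$ for which $P(W_n\ge\sqrt n)\ge cn^{-4}$ infinitely often. It also gives a kernel with symmetric sections for which \eqref{up} fails. Our norming differs from that of \cite{GSS}, so the theorems above do not formally contain theirs.
\end{remark}

The two examples show what is new compared with sums: one row of the matrix $(h(X_i,X_j))$ may carry the numerator, and a few isolated entries may carry the denominator. Lemma \ref{rows} excludes the first possibility and Lemma \ref{cover} deals with the second. In place of an expansion of $h$, we condition on the rare event and reveal a small fraction of the sample, after which pairs of observations are nearly independent. This is the pinning, or correlation rounding, argument of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}; see \cite{JKR} for its use in mean-field approximation and \cite{Cs} for entropy bounds on conditioned samples. We combine it with the Hellinger distance, whose error terms involve only second moments under the conditional law. The denominator of $W_n$ controls exactly these moments.

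\section{Proofs}

Condition (A1) is in force in Sections 2--6. Condition (A2) enters only through Lemma \ref{cover}, which is used for \eqref{up}.

Put $h_{ij}=h(X_i,X_j)$ for $i\ne j$, and $h_{ii}=0$. For a set $A$ of indices, $U_A$, $D_A$ and $W_A$ are the statistics computed from $(X_i)_{i\in A}$, and
\[
Z_A=\sum_{i\in A}\Big(\sum_{j\in A}h_{ij}\Big)^2,\qquad Z_n=Z_{\{1,\dots,n\}}.
\]
Thus $Z_A\le|A|D_A^2$, and $D_A$ increases with $A$. Unless specified otherwise, constants $c,C>0$ may depend on $h$, $\mu$ and the fixed parameters $\ep,M,\theta$, but not on $n,k,t$. The constants in $O(\ep)$ are absolute. It suffices to prove each estimate for small $\ep$, with $O(\ep)$ in place of $\ep$.

Let $\sigma_0^2=\mu^2(h^2\wedge1)/2>0$. Hoeffding's inequality for bounded $U$-statistics \cite{Hoeffding} and Pinsker's inequality give
\begin{equation}\label{floor}
P(D_n<\sigma_0n/2)\le e^{-cn}\quad(n\ge2),\qquad\nu^2(h^2)\ge\sigma_0^2\quad\text{if }H(\nu)\le\sigma_0^4 .
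\end{equation}

Let $\G_n$ be generated by the symmetric functions of $X_1,\dots,X_n$ and by $X_{n+1},X_{n+2},\dots$. These $\sigma$-fields decrease. Given $\G_n$, the first $n$ observations are in uniformly random order, so the next lemma applies conditionally to any fixed set of indices.

\begin{lemma}\label{sample}
Let $(b_{ij})_{i,j\le n}$ be symmetric with zero diagonal, $n\ge4$. Put $u=\sum b_{ij}$, $v^2=\sum b_{ij}^2$ and $z=\sum_i(\sum_jb_{ij})^2$. Let $u_A,v_A,z_A$ be the same quantities for the submatrix indexed by a uniformly random set $A$ of size $m\ge2$. Put $p_r=\binom mr/\binom nr\le(m/n)^r$. Then
\[
Eu_A=p_2u,\qquad Ev_A^2=p_2v^2,\qquad Ez_A\le p_3z+p_2v^2,\qquad\Var u_A\le4p_3z+2p_2v^2 .
\]
\end{lemma}

\begin{proof}
The sum of $b_{ij}b_{il}$ over distinct $i,j,l$ is $z-v^2$. Grouping products by their number of distinct indices gives $Ez_A=p_3(z-v^2)+p_2v^2$ and
\[
\Var u_A=(p_4-p_2^2)u^2+4(p_3-p_4)(z-v^2)+2(p_2-p_4)v^2 .
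\]
Now use $p_4\le p_2^2$ and $p_4\le p_3$.
\end{proof}

\subsection{Estimation of the row sums}

We first turn (A1) into an exponential inequality of the type used by de la Pe\~na, Klass and Lai \cite{dKL}.

\begin{lemma}\label{canon}
There is $c_0$ such that, for $\mu$-a.e.\ $x$ and all real $b$,
\[
E\exp\big\{bh(x,X)-c_0b^2(1+h^2(x,X))\big\}\le1 .
\]
\end{lemma}

\begin{proof}
We may assume $K\ge2$ and $b\ne0$. Put $\eta=1/(2K)$. If $c_1$ is large, then for all real $y$,
\[
e^{y-c_1y^2}\le1+yI(|y|\le\eta)-\tfrac12\min(y^2/\eta^2,1).
\]
Indeed, the right side equals $1/2$ for $|y|>\eta$, and for $|y|\le\eta$ it is at least $1/4$ and has logarithm $y+O(y^2)$. Take $y=bh(x,X)$. By (A1) with $t=\eta/|b|$,
\[
|EyI(|y|\le\eta)|\le2K^2b^2+\tfrac12E\min(y^2/\eta^2,1).
\]
Hence $Ee^{y-c_1y^2}\le e^{2K^2b^2}$.
\end{proof}

\begin{lemma}\label{rows}
There are $c,C>0$ such that, for all $n\ge2$ and $t>0$,
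\[
P\big(Z_j>tD_j^2\text{ for some }n\le j\le2n\big)\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
We may assume that $t\le2n$ and that $t$, hence $n$, is large. Put $\bar D_j^2=D_j^2+j^2$. By \eqref{floor}, outside an event of probability $e^{-cn}$ we have $\bar D_j^2\le CD_j^2$ for all $j\in[n,2n]$. So it suffices to prove the bound with $\bar D_j$ in place of $D_j$. Let $T$ be the largest $j\in[n,2n]$ with $Z_j>t\bar D_j^2$, if there is one. Then $\{T=j\}\in\G_j$.

Fix disjoint sets $A,A',A''\subset\{1,\dots,n\}$ of size $m=\lfloor n/3\rfloor$, and define vectors
\[
u=\Big(\sum_{l\in A'}h_{il}\Big)_{i\in A},\qquad u'=\Big(\sum_{l\in A''}h_{il}\Big)_{i\in A}.
\]
Condition on $\G_j$ and work on $\{T=j\}$. Put $p=m/j\in[1/8,1/3]$, $R_i=\sum_{l\le j}h_{il}$ and $v=(pR_i)_{i\in A}$. The variance formula for sampling without replacement gives
\[
E\Big[\sum_{i\le j}\Big(\sum_{l\in A'}h_{il}-pR_i\Big)^2\,\Big|\,\G_j\Big]\le pD_j^2 ,
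\]
and likewise for $A''$. The sum $\sum_{i\in A}R_i^2$ is at most $Z_j$ and has conditional mean $pZ_j$. It is therefore at least $Z_j/16$ with conditional probability at least $1/16$. By Markov's inequality, with conditional probability at least $1/16-2/192>1/20$,
\[
|v|\ge\sqrt t\,\bar D_j/32,\qquad|u-v|\le8D_j,\qquad|u'-v|\le8D_j .
\]
For large $t$ these imply $|u|\ge\sqrt t\,\bar D_j/64$ and $\langle u,u'\rangle\ge|u|^2/2$. Put $\kappa=2^{-14}/c_0$ and $\lambda=\kappa t/|u|^2$. On this event,
\[
\Xi:=\sum_{l\in A''}\sum_{i\in A}\big\{\lambda u_ih_{il}-c_0\lambda^2|u|^2(1+h_{il}^2)\big\}\ge\frac{\kappa t}2-2^{12}c_0\kappa^2t=\frac{\kappa t}4 .
\]
Since $\Xi$ does not depend on $j$, we get $P(T\text{ exists})\le20P(u\ne0,\ \Xi\ge\kappa t/4)$.

Now condition on the $X_i$ with $i\in A\cup A'$. This fixes $u$ and $\lambda$. With $b_i=\lambda|u|^2/u_i$, the $l$th term of $\Xi$ is at most
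\[
\sum_{i:\,u_i\ne0}\frac{u_i^2}{|u|^2}\big\{b_ih_{il}-c_0b_i^2(1+h_{il}^2)\big\}.
\]
By convexity and Lemma \ref{canon}, its exponential has conditional mean at most $1$. The terms are conditionally independent, so $P(u\ne0,\ \Xi\ge\kappa t/4)\le e^{-\kappa t/4}$.
\end{proof}

Given $M$, fix $B\ge1$ with $cB\ge M$, where $c$ is the constant of Lemma \ref{rows}. For $k\ge1$ put
\[
E_n(k)=\{W_n\ge k,\ Z_n\le BkD_n^2\}.
\]
Outside an event of probability $Ce^{-Mk}$, the events $\{W_j\ge k\}$ and $E_j(k)$ coincide for all $j\in[n,2n]$. By Lemma \ref{sample}, on $E_n(k)$ and for $A\subset\{1,\dots,n\}$,
\begin{equation}\label{var}
E[U_A\mid\G_n]=p_2U_n,\qquad\Var(U_A\mid\G_n)\le6BU_n^2/k,\qquad E[Z_A\mid\G_n]\le2BkD_n^2 .
\end{equation}

\subsection{Removal of the large values}

\begin{lemma}\label{cover}
Assume {\rm(A2)}. For every probability measure $\nu$ and every $\tau\ge1$ there is a measurable set $G$ such that $|h|\le2K\tau$ holds $\nu^2$-a.e.\ on $G\times G$, and
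\[
\nu(G^c)\le3q\,\nu^2(|h|>\tau)^{1/2}.
\]
\end{lemma}

\begin{proof}
Call a symmetric measure $\gamma\ll\nu^2$ a matching if it is carried by $\Gamma=\{|h|>2K\tau\}$ and its marginal is at most $\nu$. Start from $0$ and repeatedly add at least half of the supremum of the masses that can be added. The increasing limit $\gamma$ is a matching that cannot be enlarged. Let $w$ be its mass and $g$ the density of its marginal with respect to $\nu$. Put $G=\{g\le1/2\}$, so that $\nu(G^c)\le2w$. Adding to $\gamma$ the restriction of $\nu^2/2$ to $\Gamma\cap(G\times G)$ gives a matching. Hence this set is $\nu^2$-null.

If $w>0$, draw $q$ independent pairs from $\gamma/w$. By (A2), two points $u,v$ from different pairs satisfy $|h(u,v)|>\tau$. There are at most $2q^2$ choices of $\{u,v\}$, and each $(u,v)$ has law at most $\nu^2/w^2$. Therefore $w^2\le2q^2\nu^2(|h|>\tau)$.
\end{proof}

We also need the entropy cost of removing a small set. Let $\psi(f)=f\log f-f+1\ge0$, so that $H(\nu)=\mu(\psi(f))$ for $f=d\nu/d\mu$. If $\omega=\nu(G^c)$, then
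\begin{equation}\label{cond0}
H(\nu(\cdot\mid G))=\frac{\mu(I_Gf\log f)}{1-\omega}+\log\frac1{1-\omega}.
\end{equation}
We have $-f\log f\le\ep\psi(f)+Cf$ for all $f\ge0$, because $f\log f\to0$ and $\psi(f)\to1$ as $f\to0$. Integrating this over $G^c$ gives, for $\omega\le\ep$,
\begin{equation}\label{cond}
H(\nu(\cdot\mid G))\le(1+O(\ep))H(\nu)+C\omega .
\end{equation}

\subsection{The upper bound of Theorem \ref{md}}

Let $k$ be large and $a=k/n$ small. Put $\mathcal E=E_n(k)\cap\{D_n\ge\sigma_0n/2\}$. By Lemma \ref{rows} and \eqref{floor}, $P(W_n\ge k)\le P(\mathcal E)+Ce^{-Mk}$. We may thus assume $P(\mathcal E)\ge e^{-Mk}$.

\medskip\noindent\emph{Step 1. Fixing the scale.}
Put $m=\lceil\ep n\rceil$, $N=n-m$ and $p_2=\binom m2/\binom n2$. By \eqref{var}, on $\mathcal E$ the following hold together with conditional probability at least $1/2$ given $\G_n$:
\[
|U_m/p_2-U_n|\le\ep U_n,\qquad U_{(m,n]}\ge(1-O(\ep))U_n,\qquad Z_{(m,n]}\le8BkD_n^2 .
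\]
In that case $s=U_m/((1-\ep)p_2k)$ satisfies $s\ge U_n/k\ge D_n$, and $U_{(m,n]}\ge k's$ with a nonrandom $k'=(1-O(\ep))k$. Now $s$ is independent of $X_{m+1},\dots,X_n$. Hence there is a nonrandom $s\ge\sigma_0n/2$ for which the event
\[
F=\{U_N\ge k's,\ D_N\le s,\ Z_N\le8Bks^2\}
\]
has probability at least $P(\mathcal E)/2$. Put $L=1-\log P(F)$. Then $1\le L\le Mk+2$.

\medskip\noindent\emph{Step 2. Making pairs nearly independent.}
Under $Q=P(\cdot\mid F)$ the variables $X_1,\dots,X_N$ are exchangeable. Let $\F_l=\sigma(X_1,\dots,X_l)$. Let $\nu_l$ and $\pi_l$ be the conditional laws under $Q$, given $\F_l$, of $X_{l+1}$ and of $(X_{l+1},X_{l+2})$. The measure $\pi_l$ is symmetric with marginals $\nu_l$. Put $d_l=E_QH(\nu_l)$. The chain rule for entropy gives
\[
\sum_{l=0}^{N-1}d_l=-\log P(F)\le L,\qquad d_l+d_{l+1}=E_QH(\pi_l\mid\mu^2)=2d_l+E_QH(\pi_l\mid\nu_l^2).
\]
So $d_l$ is nondecreasing and $d_m\le L/(N-m)$. Consequently there is $l<m$ with
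\[
E_QH(\nu_l)\le\frac L{N-m},\qquad E_QH(\pi_l\mid\nu_l^2)\le\frac L{m(N-m)} .
\]
Let $A=(l,N]$, $N'=N-l$ and $p_2'=\binom{N'}2/\binom N2=1-O(\ep)$. Since $F$ is symmetric, Lemma \ref{sample} gives $E_Q(U_A-p_2'U_N)^2\le Cks^2$ and $E_QZ_A\le Cks^2$. By Markov's inequality, if $C$ is large, each of
\[
E_Q\big[|U_A-p_2'U_N|\,\big|\,\F_l\big]\le C\sqrt k\,s,\qquad E_Q[Z_A\mid\F_l]\le Cks^2,\qquad H(\pi_l\mid\nu_l^2)\le CL/n^2
\]
fails with $Q$-probability at most $\ep/10$. On the other hand, $H(\nu_l)\le(1+\ep)L/(N-m)$ has $Q$-probability at least $\ep/2$. Fix values of $X_1,\dots,X_l$ for which all four bounds hold. Write $\nu=\nu_l$, $\pi=\pi_l$ and $\sigma^2=s^2/(N'(N'-1))$. Then $\sigma\ge\sigma_0/2$ and
\begin{equation}\label{pin1}
nH(\nu)\le(1+O(\ep))L,\qquad H(\pi\mid\nu^2)\le\delta^2:=CL/n^2,\qquad\delta\le Ca/\sqrt k .
\end{equation}
By exchangeability, $N'(N'-1)\pi(g)=E_Q[\sum_{i\ne j\in A}g(X_i,X_j)\mid\F_l]$. Apply this to $g=h^2$, to $g=h$, and to $g(x,y)=I_S(x)h(x,y)$ for a measurable set $S$. In the last case use the Cauchy--Schwarz inequality and the bound on $Z_A$. For large $k$ we obtain
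\begin{equation}\label{pin2}
\pi(h^2)\le\sigma^2,\qquad\pi(h)\ge(1-O(\ep))a\sigma,\qquad\big|\pi(I_S(x)h(x,y))\big|\le C\sigma\sqrt{a\,\nu(S)} .
\end{equation}

\medskip\noindent\emph{Step 3. Passing to the product measure.}
Let $\rho=d\pi/d\nu^2$. Relative entropy dominates the squared Hellinger distance, so $\nu^2((\sqrt\rho-1)^2)\le\delta^2$. For bounded $g$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{hell}
\big|\pi(g^2)^{1/2}-\nu^2(g^2)^{1/2}\big|\le\delta\|g\|_\infty,\qquad|\pi(g)-\nu^2(g)|\le\delta\big\{\pi(g^2)^{1/2}+\nu^2(g^2)^{1/2}\big\}.
\end{equation}
Take $\tau=\ep\sigma/(2K\delta)$, which is at least $1$ for small $a$. By \eqref{pin2} and \eqref{hell},
\[
\nu^2(|h|>\tau)^{1/2}\le\sigma/\tau+\delta\le C\delta .
\]
Lemma \ref{cover} provides a set $G$ with $\omega=\nu(G^c)\le C\delta$ such that $h'=hI_{G\times G}$ is a.e.\ bounded by $\ep\sigma/\delta$. By \eqref{hell},
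\[
\nu^2(h'^2)^{1/2}\le(1+\ep)\sigma,\qquad|\nu^2(h')-\pi(h')|\le3\delta\sigma .
\]
Next, $I_{G\times G}=1-I_{G^c}(x)-I_{G^c}(y)+I_{G^c\times G^c}$, and $\pi(G^c\times G^c)^{1/2}\le\omega+\delta$ by \eqref{hell}. So \eqref{pin2} yields
\[
|\pi(h')-\pi(h)|\le C\sigma\sqrt{a\omega}+\sigma(\omega+\delta)\le Ca\sigma k^{-1/4}.
\]
Hence $\nu^2(h')\ge(1-O(\ep))a\sigma$ for large $k$. The measure $\nu(\cdot\mid G)$ is therefore admissible in \eqref{J} at the level $(1-O(\ep))a$. By \eqref{cond} and \eqref{pin1},
\[
nJ\big((1-O(\ep))a\big)\le(1+O(\ep))L+C\sqrt L\le(1+O(\ep))L+C .
\]
As $L\le2-\log P(\mathcal E)$, this proves \eqref{up}.\qed

\section{The lower bound of Theorem \ref{md}}

Again let $k$ be large and $a=k/n$ small. We may assume $nJ(a)\le Mk$, since otherwise \eqref{low} is trivial. Choose $\nu$ admissible in \eqref{J} with $L:=nH(\nu)\le nJ(a)+1$. Put $\sigma^2=\nu^2(h^2)$, so that $\sigma\ge\sigma_0$ by \eqref{floor}.

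Let $r_\nu(x)=\int h(x,y)\,\nu(dy)$. The entropy inequality $\nu(g)\le H(\nu)+\log\mu(e^g)$ and Lemma \ref{canon} give, for $\nu$-a.e.\ $x$ and all $b$,
\[
b\,r_\nu(x)-c_0b^2\big(1+\nu(h^2(x,\cdot))\big)\le H(\nu).
\]
Optimizing in $b$ and integrating in $x$, we get
\begin{equation}\label{rnu}
\nu(r_\nu^2)\le4c_0H(\nu)\big(1+\nu^2(h^2)\big).
\end{equation}
This holds for every $\nu$ with $H(\nu)<\infty$ and $\nu^2(h^2)<\infty$.

We first remove the large values of $f=d\nu/d\mu$. Put
\[
t=2+\ep^3L/32,\qquad G=\{f\le e^t\},\qquad\omega=\nu(G^c),\qquad\tilde\nu=\nu(\cdot\mid G).
\]
On $G^c$ we have $\psi(f)\ge ft/2$, so $\omega\le2H(\nu)/t\le C/n$. By \eqref{cond0}, $H(\tilde\nu)\le Ca$. Also $\tilde\nu^2(h^2)\le\sigma^2/(1-\omega)^2$. Thus \eqref{rnu} bounds both $\nu(r_\nu^2)$ and $\tilde\nu(r_{\tilde\nu}^2)$ by $Ca\sigma^2$. Moreover,
\[
(1-\omega)^2\,\tilde\nu^2(h)\ge a\sigma-2\sqrt{\omega\,\nu(r_\nu^2)}-\omega\sigma\ge(1-C/\sqrt k)\,a\sigma .
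\]

Let $\tilde P$ make $X_1,\dots,X_n$ i.i.d.\ with law $\tilde\nu$. Under $\tilde P$, the variance of $U_n$ is at most
\[
4n^3\tilde\nu(r_{\tilde\nu}^2)+2n^2\tilde\nu^2(h^2)\le Ckn^2\sigma^2 .
\]
By the inequalities of Chebyshev and Markov, for large $k$,
\begin{equation}\label{two}
\tilde P\big(U_n<(1-3\ep)kn\sigma\big)\le\frac\ep8,\qquad\tilde P\Big(D_n^2\le\frac{(1+\ep)n^2\sigma^2}{(1-\omega)^2}\Big)\ge\frac\ep2 .
\end{equation}
Let $\mathcal L=\sum_{i\le n}\log f(X_i)$. Since $\log f>0$ on $G^c$, its mean under $\tilde P$ is at most $L/(1-\omega)$. The elementary inequality $y^2\le(2+y^+)(y-1+e^{-y})$, taken at $y=\log f$, gives $f\log^2f\le(2+t)\psi(f)$ on $G$. So the variance of $\mathcal L$ is at most $2(2+t)L=8L+\ep^3L^2/16$, and
\begin{equation}\label{llr}
\tilde P\Big(\mathcal L>\frac L{1-\omega}+\ep L+\frac{32}{\ep^2}\Big)\le\frac{8L+\ep^3L^2/16}{(\ep L+32/\ep^2)^2}\le\frac\ep8 .
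\end{equation}
By \eqref{two} and \eqref{llr}, there is an event $F$ with $\tilde P(F)\ge\ep/4$ on which $W_n\ge(1-O(\ep))k$ and $\mathcal L\le(1+O(\ep))L+C$. Changing measure,
\[
P(F)\ge(1-\omega)^n\,\tilde E\big[I_Fe^{-\mathcal L}\big]\ge C^{-1}e^{-(1+O(\ep))L}.
\]
This proves \eqref{low}.\qed

\section{The upper bound of Theorem \ref{lil}}

\begin{lemma}\label{max}
For $1<\theta\le2$ and $M>0$ there is $C$ such that, for all $k\ge C$ and $n\ge2$,
\[
P\Big(\max_{n\le j\le\theta n}W_j\ge k\Big)\le2P(W_n\ge\theta^{-3}k)+Ce^{-Mk}.
\]
\end{lemma}

\begin{proof}
We may assume $n\ge k/2$. Let $T$ be the largest $j\in[n,\theta n]$ for which $E_j(k)$ occurs, if there is one. By Lemma \ref{rows}, the left side is at most $P(T\text{ exists})+Ce^{-Mk}$. On $\{T=j\}\in\G_j$, apply \eqref{var} to $\{1,\dots,n\}\subset\{1,\dots,j\}$. Here $p_2\ge\theta^{-2}(1-1/n)$. So for large $k$ we have $U_n\ge\theta^{-3}U_j$ with conditional probability at least $1/2$. Since $D_n\le D_j$, this implies $W_n\ge\theta^{-3}k$. Now sum over $j$.
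\end{proof}

Put $\ell_n=\log\log n$ and $I_n(c)=nJ(c\ell_n/n)$. In this section and the next, $c$ is a fixed level on which constants may depend. Since $J$ and $\ell_n$ are nondecreasing,
\begin{equation}\label{scale}
I_{n'}(c)\le\theta^{-1}I_n(\theta^2c)\qquad\text{whenever }\ n/\theta^2\le n'\le n/\theta .
\end{equation}

Suppose $\Lambda<\infty$, and let $c>\Lambda$ and $1<\theta<2$. Use Lemma \ref{max} and \eqref{up} with $1-\ep=1/\theta$ and $M=2/c$, and then \eqref{scale}. For large $n$,
\begin{align*}
P\Big(\max_{n\le j\le\theta n}W_j\ge\theta^6c\,\ell_n\Big)&\le Ce^{-\theta^{-1}I_n(\theta^2c)}+\frac C{(\log n)^2}\\
&\le C\sum_{n/\theta^2\le n'\le n/\theta}\frac{e^{-I_{n'}(c)}}{n'}+\frac C{(\log n)^2}.
\end{align*}
Sum along a sequence $n_{i+1}=\lfloor\theta n_i\rfloor$ with $n_1$ large. Each $n'$ is counted a bounded number of times, so the series converges by the definition of $\Lambda$. The Borel--Cantelli lemma gives $\limsup W_n/\ell_n\le\theta^6c$ a.s. Let $\theta\downarrow1$ and $c\downarrow\Lambda$.\qed

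\section{The lower bound of Theorem \ref{lil}}

By the Hewitt--Savage law, $\limsup W_n^+/\ell_n$ is a.s.\ equal to a constant $\Lambda^*$. We may assume that it is finite. Let $c>\Lambda^*$, $1<\theta<2$ and $M=2/c$. We claim that, if $\Theta\ge2$ is large enough in terms of $\theta$, then
\begin{equation}\label{lac}
\sum_iP(W_{n_i}\ge\theta c\,\ell_{n_i})<\infty\qquad\text{for every sequence with }n_{i+1}\ge\Theta n_i .
\end{equation}
The proof is a last exit decomposition in the manner of Baum, Katz and Stratton \cite{BKS}. Put
\[
F_i=\big\{W_{(m,n_i]}\ge c\,\ell_{n_i}\text{ for all }0\le m\le n_i/\Theta\big\},\qquad
F_i'=\big\{W_{(n_i,n_i+l]}<c\,\ell_l\text{ for all }l\ge n_i\big\}.
\]
Given $\G_n$, the sequence $U_{(m,n]}/\binom{n-m}2$ is a martingale in $m$. This is the reverse martingale property of $U$-statistics, read from the other end of the sample. By Doob's inequality and \eqref{var}, on $E_n(k)$ we have, with conditional probability at least $1-C/k$,
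\[
U_{(m,n]}\ge U_n/\theta\qquad\text{for all }m\le n/\Theta,
\]
provided $\Theta$ is large. Since $D_{(m,n]}\le D_n$, it follows that for large $i$,
\begin{equation}\label{Fi}
P(W_{n_i}\ge\theta c\,\ell_{n_i})\le2P(F_i)+C(\log n_i)^{-2}.
\end{equation}
The events $F_i$ and $F_i'$ are independent, and $P(F_i')\to1$ because $c>\Lambda^*$. For $j>i$ the events $F_i'$ and $F_j$ are disjoint, as one sees by taking $m=n_i$ and $l=n_j-n_i$. So the events $F_i\cap F_i'$ are pairwise disjoint and $\sum_iP(F_i)P(F_i')\le1$. With \eqref{Fi}, this proves \eqref{lac}.

Apply \eqref{low} with $k=\theta^2c\,\ell_{n_i}$ and $1-\ep=1/\theta$, noting that $1+\ep\le\theta$. Then \eqref{lac} gives
\[
\sum_i\exp\{-\theta I_{n_i}(\theta^2c)\}<\infty
\]
for every such sequence. Now let $m_i$ minimize $I_n(\theta^4c)$ over $2^i\le n<2^{i+1}$, and put $m_i'=\lfloor m_i/\theta\rfloor$. The sequence $(m_i')$ splits into finitely many sequences of the kind in \eqref{lac}. By \eqref{scale}, for large $i$,
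\[
\sum_{2^i\le n<2^{i+1}}\frac{e^{-I_n(\theta^4c)}}n\le e^{-I_{m_i}(\theta^4c)}\le e^{-\theta I_{m_i'}(\theta^2c)},
\]
and the right side is summable. Hence $\Lambda\le\theta^4c$. Letting $\theta\downarrow1$ and $c\downarrow\Lambda^*$ gives $\Lambda\le\Lambda^*$.\qed

\section{Proofs of Theorems \ref{weak} and \ref{tight}}

\subsection{Proof of Theorem \ref{weak}}

Let $\underline\beta$ and $\overline\beta$ be the lower and upper limits of $J(a)/a$ as $a\downarrow0$. Since $J$ is monotone, the same limits are obtained along $a=k/n$ for any fixed $k$. Fix $\ep$, $M$ and $k\ge C$, and let $n\to\infty$ in Theorem \ref{md}. By the portmanteau theorem,
\begin{align*}
P(W>k)&\le\liminf_nP(W_n\ge k)\le Ce^{-(1-\ep)^2\overline\beta k}+Ce^{-Mk},\\
P(W\ge(1-\ep)k)&\ge\limsup_nP(W_n\ge(1-\ep)k)\ge C^{-1}e^{-(1+\ep)\underline\beta k}-e^{-Mk}.
\end{align*}
The constant $C$ does not depend on $k$. Let $k\to\infty$, and then $M\to\infty$ and $\ep\to0$. This gives
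\[
\overline\beta\le\liminf_{t\to\infty}\frac{-\log P(W\ge t)}t\le\limsup_{t\to\infty}\frac{-\log P(W\ge t)}t\le\underline\beta ,
\]
so all four numbers are equal. If their common value $\beta$ were $0$, the lower bound above would keep $P(W\ge t)$ away from $0$, which is impossible.

The first part of \eqref{both} now follows from Theorem \ref{md} and $J(a)/a\to\beta$. Also $I_n(c)/\ell_n\to c\beta$. The series in Theorem \ref{lil} therefore diverges for $c\beta<1$ and converges for $c\beta>1$, which gives the second part.\qed

\subsection{Proof of Theorem \ref{tight}}

We compare a high level in a large sample with a fixed level in a smaller one.

\begin{proposition}\label{blocks}
Assume {\rm(A1)}. For all $0<\ep<1$ and $M>0$ there is $C$ with the following property. If $t\ge C$ and $Ct\le k\le n$, then for some integer $m'\ge tn/(2k)$,
\[
P(W_n\ge k)\le2\big\{C\,P(W_{m'}\ge(1-\ep)t)\big\}^{(1-\ep)k/t}+Ce^{-Mk}.
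\]
\end{proposition}

\begin{proof}
Put $m=\lceil tn/k\rceil$ and $p=m/n$, so that $m\ge t$ and $t\le pk\le t+1$. Let $j=\lceil2\ep^{-4}\rceil$. Call a sample of size $m$ \emph{good} if $s=U_m/((1-2\ep)t)$ is positive,
\[
D_m^2\le s^2/\ep,\qquad Z_m\le3Bts^2/\ep,
\]
and $D_{\{1,\dots,m\}\setminus S}^2\le(1+\ep)s^2$ for some set $S$ of at most $j$ indices. Let $\pi_0$ be the probability of a good sample.

Condition on $\G_n$, work on $E_n(k)$, and put $s_0=pD_n$. We show that $X_1,\dots,X_m$ is good with conditional probability at least $1-10\ep$. By Lemma \ref{sample}, $U_m$ has conditional mean at least $(1-\ep)ts_0$ and conditional variance at most $Cts_0^2$. So $s\ge s_0$ except with probability $\ep$, if $t$ is large. The conditional means of $D_m^2$ and $Z_m$ are at most $s_0^2$ and $3Bts_0^2$. The two displayed bounds, with $s_0$ in place of $s$, therefore fail with probability at most $\ep$ each.

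For the last requirement, call an index $i$ heavy if $\sum_{l\le n}h_{il}^2>\ep^3pD_n^2$, and call a pair $(i,l)$ heavy if $h_{il}^2>\ep^3p^2D_n^2$. There are at most $\ep^{-3}p^{-1}$ heavy indices and $\ep^{-3}p^{-2}$ heavy ordered pairs. Let $S$ consist of the indices $i\le m$ that are heavy or form a heavy pair with some $l\le m$. Its conditional mean size is at most $2\ep^{-3}$, so $|S|\le j$ except with probability $\ep$. Put $b_{il}=h_{il}^2$ if none of $i$, $l$, $(i,l)$ is heavy, and $b_{il}=0$ otherwise. Then $D^2_{\{1,\dots,m\}\setminus S}\le\sum_{i,l\le m}b_{il}$. By Lemma \ref{sample}, this sum has conditional mean at most $s_0^2$ and conditional variance at most
\[
4p^3\cdot\ep^3pD_n^4+2p^2\cdot\ep^3p^2D_n^4=6\ep^3s_0^4 .
\]
It exceeds $(1+\ep)s_0^2$ with probability at most $6\ep$. This proves the assertion.

Split the sample into $N=\lfloor n/m\rfloor\ge(1-\ep)k/t$ disjoint blocks of size $m$, ignoring the remainder. On $E_n(k)$, at least $(1-20\ep)N$ blocks are good with conditional probability at least $1/2$. The blocks are independent under $P$, so
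\[
P(E_n(k))\le2\cdot2^N\pi_0^{(1-20\ep)N}.
\]

It remains to bound $\pi_0$. Put $m'=m-\lceil\ep m\rceil$ and condition on $\G_m$, on the event that the sample is good. For large $t$, the observations in $S$ all lie outside the first $m'$ positions with probability at least $(\ep/2)^j$. In that case $D_{m'}^2\le(1+\ep)s^2$. By Lemma \ref{sample}, $U_{m'}\ge(1-O(\ep))ts$ except with probability $C/t$, which is less than $(\ep/2)^j/2$ for large $t$. Hence
\[
\pi_0\le C\,P\big(W_{m'}\ge(1-O(\ep))t\big).
\]
Together with Lemma \ref{rows}, the last two displays prove the proposition.
\end{proof}

Take $\ep=1/2$ and $M=1$, and choose $t\ge C$ with $C\sup_mP(W_m\ge t/2)\le1/e$. Since $W_n\le n$, the proposition gives the uniform exponential bound in Theorem \ref{tight}.

Next let $\bar p(t)=\limsup_nP(W_n\ge t)$ and $\beta=\limsup_{t\to\infty}\{-t^{-1}\log\bar p(t)\}>0$. Given $0<\beta'<\beta$, choose $\ep$ small, $M>\beta'$, and then $t$ large, so that
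\[
\{C\bar p((1-\ep)t)\}^{(1-\ep)/t}<e^{-\beta'}.
\]
The proposition then gives $P(W_n\ge k)\le Ce^{-\beta'k}$ whenever $k$ and $n/k$ are large enough. Letting $n\to\infty$ with $k$ fixed shows that the upper limit defining $\beta$ is a limit. Taking $k=x_n^2$ gives the moderate deviation bound. Finally, take $k=c\,\ell_n$ with $c\beta'>1$. Lemma \ref{max} and the Borel--Cantelli lemma along a geometric sequence give $\limsup W_n/\ell_n\le\theta^3c$ a.s.\ for every $\theta\in(1,2)$. This proves the LIL bound.\qed

\section{Examples}\label{sec:ex}

\subsection{Kernels satisfying (A2)}

Bounded kernels clearly satisfy (A2). If $h$ has rank $d$, the matrix $(h(x_i,y_j))_{i,j\le d+1}$ is singular and hence not strictly diagonally dominant. So (A2) holds with $q=d+1$ and $K=d$.

For the kernels of \cite{GSS}, write $h(x,y)=\langle\xi(x),\xi(y)\rangle$ with $\xi=(\sqrt{\lambda_l}g_l)_l\in\ell^2$. By \eqref{gss}, the unit vectors $\xi(x)/|\xi(x)|$ form a totally bounded set. Label each pair so that $|\xi(x_i)|\ge|\xi(y_i)|$. Then $|h(x_i,y_i)|\le|\xi(x_i)|^2$, and we may assume that no $\xi(x_i)$ vanishes. If $q$ is large, two of the $\xi(x_i)$ make an angle of at most $\pi/3$. For these, $h(x_i,x_j)\ge\frac12\min_l|h(x_l,y_l)|$.

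The kernel of Remark \ref{energy} is treated in the same way. We have $|h(x,y)|\le2\min(|x|,|y|)$. If the angle between $x$ and $y$ is at most $\pi/3$, then
\[
h(x,y)=\frac{4\langle x,y\rangle}{|x+y|+|x-y|}\ge\frac12\min(|x|,|y|).
\]
Moreover $h(x,-y)=-h(x,y)$. For symmetric $\mu$ this gives (A1), and sign randomization gives $EW_n^2\le2$.

\subsection{Proof of Corollary \ref{stable}}

Write $\xi=\xi(X)$ and $\xi_i=\xi(X_i)$. Every section of $h$ is a multiple of $\zeta=\langle v,\xi\rangle$ for a unit vector $v$. By homogeneity, (A1) follows once we show that
\[
\frac{|E(\zeta/t)I(|\zeta|\le t)|}{E\min(\zeta^2/t^2,1)}
\]
is bounded in $(v,t)$. For $t\le t_0$ the numerator is at most $1$. The denominator is at least $\inf_vE\min(\zeta^2/t_0^2,1)$, which is positive by compactness.

Now let $t_n\to\infty$ and $v_n\to v$, and choose $m_n$ with $b_{m_n}/t_n\to1$. The sums $\sum_{i\le m_n}\langle v_n,\xi_i\rangle/t_n$ converge in law to the nondegenerate variable $\langle v,Y\rangle$. By the classical convergence criterion for null arrays \cite{Kal}, $m_n$ times the numerator stays bounded, while $m_n$ times the denominator stays away from $0$. This proves (A1), and (A2) was checked above.

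With $\Sigma_n=\sum_{i\le n}\xi_i\xi_i^T$ we have
\[
U_n=\Big\langle\sum_i\xi_i,\mathsf A\sum_i\xi_i\Big\rangle-\operatorname{tr}(\mathsf A\Sigma_n),\qquad D_n^2=\operatorname{tr}\big((\mathsf A\Sigma_n)^2\big)-\sum_i\langle\xi_i,\mathsf A\xi_i\rangle^2 .
\]
The normalized sum, the matrix $\Sigma_n/b_n^2$ and the point process of the $\xi_i/b_n$ converge jointly to the value at time $1$, the quadratic variation and the jumps of the limiting L\'evy process \cite{JS,Res}. For $\alpha<2$ this gives the stated $W$. Its denominator is a.s.\ positive, because the directions of the jumps accumulate at every point of the support of the spectral measure, and this support spans $\mathbb R^d$. For $\alpha=2$ it gives $W=\sum_l\gamma_l(N_l^2-1)/(\sum_l\gamma_l^2)^{1/2}$ with independent standard normal $N_l$, whose tail has the stated rate.\qed

\subsection{The examples of Remark \ref{needed}}

\emph{A dominant row.} Let $X=(u,e)$ be uniform on $(0,1)\times\{-1,1\}$. For $j\ge1$ take disjoint sets $A_j\subset(0,1/2)$ of measure $16^{-j}$, and let $B_j=(1-2^{-j},1)$. Put
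\[
\phi(u,u')=\sum_j2^jI_{A_j}(u)\big(1-2^jI_{B_j}(u')\big),\qquad h\big((u,e),(u',e')\big)=e\,\phi(u,u')+e'\phi(u',u).
\]
Then $Eh(x,X)=0$ and $\mu^2(h^2)<\infty$, so $W_n$ converges in law. Let $n=2^j$. The event that $u_1\in A_j$, $e_1=1$ and $u_2,\dots,u_n\notin B_j$ has probability at least $cn^{-4}$. Given this event,
\[
h_{1i}=n+e_i\sum_l2^lI_{A_l}(u_i)\qquad(2\le i\le n),
\]
where the second term has bounded second moment. Also $U_{(1,n]}$ and $D_{(1,n]}$ are $O_P(n)$. Thus $U_n\sim2n^2$ and $D_n^2\sim2n^3$ in conditional probability, and $P(W_n\ge\sqrt n)\ge cn^{-4}$ for large $j$. So in Theorem \ref{tight}, (A1) cannot be replaced by ordinary degeneracy and finite variance.

\medskip\noindent\emph{Isolated large entries.} Let $X=(y,u,e)$, with $(u,e)$ as above and $y$ independent and symmetric with $P(|y|>t)=t^{-2}$ for $t\ge1$. Put
\[
h=yy'+ee'|u-u'|^{-1/2},
\]
omitting the second term if $u=u'$. The sections are symmetric, so (A1) holds. The second term changes $U_n$ and $D_n$ by $O_P(n\sqrt{\log n})$, while $\sum_iy_i^2\sim n\log n$ in probability. Hence $W_n$ converges in law to $\chi_1^2-1$.

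On the other hand, $\iint g(u)g(u')|u-u'|^{-1}\,du\,du'=\infty$ for every bounded $g\ge0$ that is not a.e.\ zero. It follows that $\nu^2(h^2)=\infty$ for every $\nu\ll\mu$, so $J\equiv\infty$. Therefore \eqref{up} fails for $M>1/2$.

\end{document}
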